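\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\newcommand{\at}{a_\mathrm{2D}}
\newcommand{\EF}{E_\mathrm{F}}
\newcommand{\kF}{k_\mathrm{F}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Quantum scale anomaly and the coherence exponent of a breathing 2D Fermi superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum anomaly of the 2D Fermi gas barely affects the density of a breathing cloud. Yet it was observed to lower the exponent $\eta$ of the algebraic phase correlations by about $20\%$ between the outer and the inner turning point. Here, we give a theory of this effect. At any interaction strength, the isentropic change of $\eta$ is the difference of two derivatives of Tan's contact. In the phonon regime a sum rule ties it to the breathing frequency, and the measured frequency shift then implies a sign opposite to the observed one. Pair breaking supplies the observed sign. In the BCS limit we solve the problem for arbitrary amplitude and temperature. The density becomes self-similar, but the anomaly in $\eta$ survives: compressing the radius by a factor $\lambda<1$ gives $\eta_i/\eta_o>\lambda$, and this bound is approached for $T\ll T_c$. The ratio can therefore be arbitrarily small. The effect reverses its sign exactly once, at $T\approx0.69\,T_c$.
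\end{abstract}

\maketitle

A symmetry that is broken by quantization need not be broken equally in all observables. The scale generated by the anomaly may contribute almost nothing to the total energy and still control the low-lying excitations. Bulk properties then respect the classical symmetry while thermal properties do not. Here, we show that a two-dimensional Fermi superfluid realizes this situation in an extreme form: its density can follow the scale-invariant dynamics to any accuracy while the exponent of its phase correlations changes by any factor.

In two dimensions a contact interaction scales like the kinetic energy. A harmonically trapped gas would therefore breathe self-similarly at twice the trap frequency $\omega_r$ \cite{Pitaevskii1997}, were it not for the two-body bound state and its length scale $\at$. The resulting shift of the breathing frequency $\omega_B$ has been calculated \cite{Olshanii2010,Hofmann2012,Taylor2012} and measured \cite{Holten2018,Peppler2018}. It is upward and amounts to only $1$--$2\%$, in part because of the finite transverse confinement \cite{Hu2019}.

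A much larger signal was found by Murthy \textit{et al.} in the pair momentum distribution \cite{Murthy2019}. They fitted $g_1(r)\sim r^{-\eta}$ to the first-order correlation function at the inner and outer turning points and obtained $\eta_i/\eta_o\approx0.8$ at $\ln(\kF\at)\approx1.2$, although the density remained self-similar. The ratio moved back towards unity on both sides of the crossover, which was read as a restoration of scale invariance in the BEC and BCS limits. As a possible cause they proposed the growing overlap of pairs. What fixes the sign of this effect, and how large can it be?

To our knowledge the ratio has not been calculated, although several ingredients are known. Boettcher and Holzmann obtained the equilibrium correlations of a trapped 2D Bose gas \cite{Boettcher2016}. In 1D Bose gases, scaling solutions give the temperature and the coherence of an expanding or breathing cloud \cite{Rohringer2015,Bouchoule2016}, and we follow the same strategy. Adiabatic sweeps towards the BCS side cool a 3D Fermi gas \cite{Carr2004}. Closest to our mechanism, Petrov, Baranov and Shlyapnikov noted that $T_c\propto n^{1/2}$ in 2D, so that a normal gas can be made superfluid by adiabatic expansion \cite{Petrov2003}. Taken alone, their argument suggests that compression degrades coherence, contrary to the observation.

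Here, we derive the law that governs $\eta_i/\eta_o$. We evaluate it at any coupling for $T\to0$, find its singularity at the superfluid transition, and solve for it at all temperatures at weak coupling. Our inputs are Berezinskii--Kosterlitz--Thouless (BKT) theory, two-fluid hydrodynamics and, at weak coupling, BCS thermodynamics. The derivations are given in the Supplemental Materials.

We consider a spin-balanced gas of atoms of mass $m$ and total density $n$, and set $\hbar=k_B=1$. The binding energy is $1/m\at^2$ and the Fermi energy is $\EF=\kF^2/2m=\pi n/m$. We write $x=\ln(\kF\at)$ and $\theta=T/\EF$, and denote the entropy per atom by $s$ and the superfluid fraction by $f_s=1-f_n$. Below the BKT transition, pair correlations decay with the exponent \cite{Nelson1977}
\begin{equation}\label{eq:eta}
\eta=\frac{2mT}{\pi nf_s}=\frac{2\theta}{f_s}.
\end{equation}
We take the limit of large atom number at fixed central density, so that $\omega_r\to0$ and the moving gas is in local equilibrium. Equation~\eqref{eq:eta} then holds locally at distances $\xi\ll r\ll L$. Here $\xi$ is the microscopic cutoff of the phase fluctuations and $L=\sqrt{D/\omega_r}$, with $D$ a sound diffusivity.

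By dimensional analysis, $\eta$ depends only on $s$ and $x$. Reducing the linear size of a fluid element by a factor $\lambda<1$ raises $x$ by $\ln(1/\lambda)$. If the element keeps its entropy, then
\begin{equation}\label{eq:law}
\ln\frac{\eta_i}{\eta_o}=-\int_{x_o}^{x_o+\ln(1/\lambda)}\!\!\alpha\,\dd x,
\quad
\alpha\equiv-\Bigl(\frac{\partial\ln\eta}{\partial x}\Bigr)_s .
\end{equation}
We call $\alpha$ the coherence index. It vanishes for a scale-invariant gas, a constant value gives $\eta_i/\eta_o=\lambda^\alpha$, and the observed sign corresponds to $\alpha>0$. Equation~\eqref{eq:law} is exact for slow compression of a uniform gas. In a trap, counterflow can move entropy between fluid elements, so we check the assumption in each regime where we use it.

The anomaly is measured by Tan's contact $C$, with $(\partial E/\partial\ln\at)_S=C/2\pi m$ \cite{Werner2012}. Maxwell relations of the kind derived by Chen \textit{et al.} \cite{Chen2014} give
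\begin{equation}\label{eq:contact}
\alpha=\frac{1}{2\pi m}\Bigl[\Bigl(\frac{\partial C}{\partial E}\Bigr)_\text{flow}-\Bigl(\frac{\partial C}{\partial E}\Bigr)_\text{heat}\Bigr].
\end{equation}
In the first term the energy is added as a weak superflow at fixed entropy. In the second, which is an interaction Gr\"uneisen parameter \cite{Peng2019}, it is added as heat. Compression thus improves coherence exactly when heat destroys more contact than superflow of the same energy. Both terms are ratios, so they can be of order one even when the thermal energy is negligible. Monte Carlo data show that heating does reduce the contact near the transition for $x$ between about $1$ and $2$ \cite{Ramachandran2022}.

We first consider $T\to0$ at arbitrary coupling, where only phonons are excited. With the sound velocity $c$ and $\gamma=\dd\ln c^2/\dd\ln n$, the index tends to $\alpha_0=1-\gamma$. The same function acts as the potential in the wave equation for the radial modes of the cloud. For any equation of state we obtain the sum rule
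\begin{equation}\label{eq:sum}
\frac{\int\alpha_0\,n u\,r^3\dd r}{\int n u\,r^3\dd r}=2-\frac{\omega_B^2}{2\omega_r^2},
\end{equation}
where $r\,u(r)$, with $u>0$, is the radial displacement in the breathing mode. If $\gamma$ is constant, the entropy moves with the fluid at any amplitude, and
\begin{equation}\label{eq:poly}
\eta_i/\eta_o=\lambda^{\,2-\omega_B^2/2\omega_r^2}
\end{equation}
for any phonon collision rate. These relations are our first main result. They remain valid when transverse confinement modifies the equation of state. For an upward shift of $1$--$2\%$, the right-hand side of Eq.~\eqref{eq:sum} lies between $-0.04$ and $-0.08$. Phonons alone therefore cannot produce both an upward frequency shift and a positive index throughout the cloud.

At the other end of the superfluid phase, BKT theory gives $\eta\simeq\frac14-B\sqrt{s_c-s}$, with $B(x)>0$ and the critical entropy $s_c(x)$. Hence
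\begin{equation}\label{eq:bkt}
\alpha\simeq\frac{2B}{\sqrt{s_c-s}}\,\frac{\dd s_c}{\dd x}.
\end{equation}
The index diverges at the transition wherever $\dd s_c/\dd x\neq0$. A connection between $\eta_i/\eta_o$ and the critical temperature was suggested in Ref.~\cite{Murthy2019}. Equation~\eqref{eq:bkt} shows that the relevant quantity is the slope of the critical entropy.

Between these limits, broken pairs contribute to the entropy. They can be treated in a controlled way for $x\to\infty$ at fixed $T/T_c$, where $T_c$ is the BCS critical temperature. The zero-temperature gap is \cite{Miyake1983,Petrov2003}
\begin{equation}\label{eq:gap}
\Delta_0=2\EF\,e^{-x-1}=1.764\,T_c .
\end{equation}
In terms of $z=\Delta(T)/T$, BCS theory provides three universal functions,
\begin{equation}
s/\theta=\Sigma(z),\qquad \Delta_0/T=G(z),\qquad f_s=f_s(z).
\end{equation}
We keep $\lambda$ and the number of breathing cycles fixed. The two-fluid equations then show that the density is self-similar up to terms of order $x^{-2}$, and that counterflow changes $s$ only by a fraction of order $e^{-2x}$. Every fluid element that remains superfluid therefore obeys
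\begin{equation}\label{eq:solution}
\frac{G(z_i)}{\Sigma(z_i)}=\lambda\,\frac{G(z_o)}{\Sigma(z_o)},
\qquad
\frac{\eta_i}{\eta_o}=\frac{\Sigma(z_o)f_s(z_o)}{\Sigma(z_i)f_s(z_i)} .
\end{equation}
The interaction strength has dropped out. We prove three properties of this solution.

(i) At every temperature and amplitude, $\eta_i/\eta_o>\lambda$. The bound is sharp, since for $T\ll T_c$
\begin{equation}\label{eq:limit}
\frac{\eta_i}{\eta_o}=\lambda\Bigl[1+\frac{\ln(1/\lambda)}{z_o}+O(z_o^{-2})\Bigr].
\end{equation}

(ii) The index changes sign exactly once, at $T^*\approx0.69\,T_c$. Compression improves coherence below $T^*$ and degrades it above. At $T^*$ the exponent takes its smallest value on the isentrope, $\eta\approx1.98\,s$.

(iii) The limit $\eta_i/\eta_o\to\lambda$ also holds for the exponent of the trap-averaged modulus of the pair correlation function.

Equations~\eqref{eq:solution} and \eqref{eq:limit} are our second main result. As long as the gas stays superfluid, the BCS limit restores scale invariance in the density but not in the coherence. Since $\lambda$ is arbitrary, the reduction of $\eta$ is not limited to the observed $20\%$. In the local rest frame the pair momentum distribution behaves as $k^{\eta-2}$ for $1/L\ll k\ll1/\xi$. The ratio of the inner to the rescaled outer distribution is then proportional to $k^{\eta_i-\eta_o}$ and, below $T^*$, grows towards low momenta.

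\begin{table}[t]
\caption{\textbf{The coherence index from pair breaking.} The first five columns refer to the BCS limit $\theta\to0$. The last two extrapolate Eqs.~\eqref{eq:gap} and \eqref{eq:alpha} to $T=0.05\,\EF$. All entries follow from the series \eqref{S:bessel}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccr|cr}
$z$ & $T/T_c$ & $f_s$ & $\Sigma$ & $\alpha$ & $x$ & $\alpha$\\ \hline
2   & 0.72 & 0.526 & 1.903 & $-0.13$ & 1.79 & $-0.20$\\
2.5 & 0.63 & 0.667 & 1.456 & 0.24 & 1.65 & 0.18\\
3   & 0.55 & 0.774 & 1.078 & 0.44 & 1.52 & 0.38\\
4   & 0.43 & 0.903 & 0.551 & 0.66 & 1.28 & 0.58\\
5   & 0.35 & 0.960 & 0.264 & 0.76 & 1.07 & 0.64\\
6   & 0.29 & 0.984 & 0.122 & 0.81 & 0.89 & 0.63\\
10  & 0.18 & 1.000 & 0.004 & 0.90 & 0.39 & 0.17
\end{tabular}
\end{ruledtabular}
\end{table}

Why do density and coherence behave so differently? When the cloud radius scales as $b$, the Fermi energy scales as $b^{-2}$ but the gap only as $b^{-1}$. Pairing contributes a fraction of order $(\Delta_0/\EF)^2$ to the pressure, so the density hardly registers this mismatch. The entropy, however, depends exponentially on $\Delta_0/T$. At fixed entropy the temperature must follow the gap, and $T/\EF\propto b$ falls under compression. Pairs are broken in the process and the superfluid fraction decreases. Below $T^*$ the fall of $T/\EF$ outweighs this loss. Above $T^*$ the loss dominates, in line with Ref.~\cite{Petrov2003}.

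This mechanism also produces a dip in $\eta_i/\eta_o$ when the coupling is varied at fixed $T/\EF$. Including the phonon entropy, the weak-coupling index is
\begin{equation}\label{eq:alpha}
\alpha=\frac{W-zf_s'/f_s}{W+f_s},
\qquad
W=\frac{z^2f_n}{\Sigma+3\zeta(3)\,\theta}.
\end{equation}
Towards the BEC side the gap is large, phonons carry the heat capacity and $\alpha$ is small. Towards the BCS side $T/T_c$ rises and $\alpha$ passes through zero. In between it has a positive maximum. For $T=0.05\,\EF$, at the lower end of the temperature range of Ref.~\cite{Murthy2019}, Table~\ref{tab} gives $\alpha\approx0.6$ for $0.9\lesssim x\lesssim1.3$ and a zero near $x=1.7$. A ratio of $0.8$ would correspond to $\lambda\approx0.7$. The sign and the position agree with the observed dip. This suggests that the recovery seen near $x=2$ reflects the approach to $T_c$.

This comparison is an extrapolation, and we do not claim a quantitative account of the data. The coupling $x\approx1$ is not weak. For $D\sim1/m$, the length $L$ in the experiment is only about $9\,\mu$m. The measured exponents also involve the normal shell of the cloud \cite{Boettcher2016}, the projection onto dimers and any residual flow at the turning points.

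We close with two possible tests. First, ramping $\at\to\at/\lambda$ slowly in a box trap is equivalent to a compression. It would measure $\alpha$ without trap averaging and could locate the sign change. Second, the effect probes the rate of pair breaking. Let $z\gg1$, and suppose that the quasiparticles dominate the heat capacity and thermalize quickly, while their number relaxes only on a time $\tau$. For small oscillations the index then becomes
\begin{equation}\label{eq:rate}
\alpha(\omega_B)=\frac{1+i\omega_B\tau/2z^2}{1-i\omega_B\tau/2z^2}.
\end{equation}
The equilibrium result thus needs only $\omega_B\tau\ll2z^2$. For slower relaxation, $\eta$ oscillates with the same amplitude, and its phase relative to the cloud radius measures $\tau$.

\clearpage
\begin{center}
\textbf{\large Supplemental Materials: Quantum scale anomaly and the coherence exponent of a breathing 2D Fermi superfluid}
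\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Materials and Methods}

\subsection{Range of the local exponent}

Write the spectrum of the pair phase $\varphi$ as $2\pi\eta_q/q^2$. The modulus of the pair correlation function is then proportional to
\begin{equation}\label{S:g}
\exp\Bigl\{-\int_0^{1/\xi}\frac{\dd q}{q}\,\eta_q\,[1-J_0(qr)]\Bigr\}.
\end{equation}
In equilibrium $\eta_q=\eta$, which gives $(r/\xi)^{-\eta}$ up to a constant.

Long-wavelength phase fluctuations are carried by first and second sound, which relax at rates of order $Dq^2$. Modes with $q\gg1/L$ follow the local temperature with a relative lag of order $(qL)^{-2}$. This scale is familiar from the kinetics of hydrodynamic fluctuations \cite{Akamatsu2017}. Modes beyond the hydrodynamic range relax at rates independent of $\omega_r$, so their lag vanishes as $\omega_r\to0$.

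Modes with $q\lesssim1/L$ do not equilibrate. Their action is an adiabatic invariant apart from the relaxation, so $\eta_q$ remains of order $\eta$ at fixed $\lambda$. Since $1-J_0(qr)\le q^2r^2/4$, the correction to the exponent of Eq.~\eqref{S:g} is of order $\eta\,(r/L)^2\ln(L/r)$. It is negligible for $r\ll L$. At fixed central density $\omega_r\propto N^{-1/2}$ for $N$ atoms, and the window $L/\xi$ grows as $N^{1/4}$.

\subsection{Contact relation and critical behavior}

Consider a uniform gas of area $A$. Impose a small gradient $Q$ of the pair phase through twisted boundary conditions. At fixed $T$ the free energy rises by $AJQ^2/2$, with $J=nf_s/4m$. To this order the energy at fixed entropy rises by the same amount. At $Q=0$ we therefore have
\begin{equation}
T=\partial_SE,\qquad AJ/2=\partial_{Q^2}E,\qquad \eta=T/2\pi J .
\end{equation}
At fixed density, Tan's relation reads $\partial_xE=C/2\pi m$. It is a Hellmann--Feynman identity and holds for every $Q$. Exchanging derivatives gives
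\begin{equation}
\partial_x\ln T=\frac{\partial_SC}{2\pi m\,\partial_SE},\quad
\partial_x\ln J=\frac{\partial_{Q^2}C}{2\pi m\,\partial_{Q^2}E}.
\end{equation}
Equation~\eqref{eq:contact} follows from $\alpha=\partial_x\ln J-\partial_x\ln T$.

Near the transition, $\frac14-\eta\propto(T_\text{BKT}-T)^{1/2}$, while the free energy has only an essential singularity \cite{Nelson1977}. The entropy is thus a smooth increasing function of $T$, and $\eta\simeq\frac14-B\sqrt{s_c-s}$. For a smooth critical line, the most singular term of $-\partial_x\eta/\eta$ at fixed $s$ is Eq.~\eqref{eq:bkt}.

\subsection{Sum rule in the phonon regime}

For $T\to0$ the normal fraction is $O(T^3)$, and the entropy per area is $3\zeta(3)T^2/2\pi c^2$. Hence
\begin{equation}\label{S:phonon}
s=\frac{3\zeta(3)}{2}\,\frac{\EF}{mc^2}\,\theta^2 .
\end{equation}
At fixed $s$ we have $\eta=2\theta\propto(c^2/n)^{1/2}$. Since $\dd x=\frac12\dd\ln n$, this gives $\alpha_0=1-\gamma$.

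In the trap, a displacement $\bm d$ changes the density by $\delta n=-\nabla\cdot(n\bm d)$ and the chemical potential by $mc^2\delta n/n$. A mode of frequency $\Omega$ therefore satisfies
\begin{equation}
\Omega^2\bm d=-\nabla\bigl[(c^2/n)\,\nabla\cdot(n\bm d)\bigr].
\end{equation}
Hydrostatic equilibrium gives $c^2n'/n=-\omega_r^2r$ and $(c^2)'=-\gamma\omega_r^2r$, where primes denote radial derivatives. For $\bm d=\bm r\,u(r)$ the bracket equals $c^2(2u+ru')-\omega_r^2r^2u$. Differentiating it and using $2(1+\gamma)=4-2\alpha_0$, we find
\begin{equation}\label{S:SL}
-\frac{(nc^2r^3u')'}{nr^3}+\bigl[4-2\alpha_0(r)\bigr]\omega_r^2\,u=\Omega^2u .
\end{equation}
This is a Sturm--Liouville problem. Its lowest eigenfunction is the breathing mode and has no node. We multiply by $nr^3$ and integrate over $r$. The first term drops out because $nc^2r^3$ vanishes at the center and at the edge, and Eq.~\eqref{eq:sum} remains. The same step is used for the radial pulsations of stars \cite{Ledoux1941}. The new element is that the potential in Eq.~\eqref{S:SL} is set by the coherence index.

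For constant $\gamma$, Eq.~\eqref{S:SL} gives $\omega_B^2=2(1+\gamma)\omega_r^2$. The nonlinear flow is then the scaling solution $n=b^{-2}n_0(r/b)$, $\bm v=\bm r\,\dot b/b$ \cite{Kagan1996}, with $c=b^{-\gamma}c_0(r/b)$. We neglect the surface layer in which thermal excitations are not phonons, whose width vanishes as $T\to0$.

A phonon has the Hamiltonian $c|\bm k|+\bm v\cdot\bm k$. The canonical transformation $\tilde{\bm r}=\bm r/b$, $\tilde{\bm k}=b\bm k$ removes the Doppler term and leaves $b^{-1-\gamma}c_0(\tilde r)|\tilde{\bm k}|$. Thus $c_0(\tilde r)|\tilde{\bm k}|$ is conserved along each trajectory. A Bose distribution with initial temperature $T_0$ evolves into a comoving one with $T=T_0b^{-1-\gamma}$. The collision integral vanishes for this distribution, so it solves the kinetic equation at any collision rate. Then $\eta\propto T/n\propto b^{1-\gamma}$, which is Eq.~\eqref{eq:poly}.

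\subsection{Two-fluid motion at weak coupling}

Dissipation vanishes in the limit $\omega_r\to0$, which we take first. We use the mass velocity $\bm v=f_s\bm v_s+f_n\bm v_n$, the counterflow $\bm w=\bm v_n-\bm v_s$ and $D_t=\partial_t+\bm v\cdot\nabla$. To first order in $\bm w$, Landau's equations \cite{Khalatnikov} in a trap of frequency $\omega(t)$ are
\begin{align}
D_tn&=-n\nabla\cdot\bm v,\label{S:h1}\\
mD_t\bm v&=-\nabla P/n-m\omega^2\bm r,\label{S:h2}\\
nD_ts&=-\nabla\cdot(nsf_s\bm w),\label{S:h3}\\
D_t(f_n\bm w)&=-f_n(\bm w\cdot\nabla)\bm v-s\nabla T/m .\label{S:h4}
\end{align}
The last one follows by subtracting the Euler equation for $\bm v_s=\bm v-f_n\bm w$ from Eq.~\eqref{S:h2} and using $\dd P=n\,\dd\mu+ns\,\dd T$.

At large $x$ the pressure is that of a Fermi liquid \cite{Engelbrecht1992},
\begin{equation}
P=\frac{\pi n^2}{2m}\Bigl[1-\frac1x+O(x^{-2})\Bigr].
\end{equation}
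At fixed $T/T_c$ we have $\theta=O(e^{-x})$, so the thermal and pairing terms are of relative order $e^{-2x}$. At fixed $\lambda$, the value of $x$ varies by $O(1)$ over the cycle and over the bulk of the cloud. Hence $P\propto n^2$ up to relative corrections $O(x^{-2})$. To this accuracy, Eqs.~\eqref{S:h1} and \eqref{S:h2} are solved by
\begin{equation}
n=\frac{n_0(r/b)}{b^2},\quad \bm v=\frac{\dot b}{b}\,\bm r,\quad \ddot b+\omega^2b=\frac{\omega_r^2}{b^3}.
\end{equation}
Here $n_0$ is an inverted parabola of radius $R$, with $m\omega_r^2R^2\simeq2\EF$ in terms of the central Fermi energy. The turning points $b_i$ and $b_o$ define $\lambda=b_i/b_o$.

The anomaly makes the temperature nonuniform, with $|\nabla T|\sim T/R$. Over a fixed number of cycles, Eq.~\eqref{S:h4} gives
\begin{equation}
\frac{w}{\omega_rR}\sim\frac{sT}{f_n\,m\omega_r^2R^2}\sim\frac{\Sigma}{f_n}\,\theta^2=O(e^{-2x}).
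\end{equation}
By Eq.~\eqref{S:h3}, the relative change of $s$ along the flow is of the same order. This reflects the slowness of second sound at weak coupling, discussed for 3D in Ref.~\cite{Taillat2026}. The Doppler shifts $\kF w\sim\theta T$ are small compared with $T$, so the expansion in $\bm w$ is consistent. In the normal shell $f_s=0$ and $s$ is conserved as well. Thus, for $x\to\infty$, each element follows an isentrope on which $\Delta_0/\EF\propto b$.

\subsection{Isentropes, sharp bound and sign change}

Let $\mathcal E=\sqrt{\epsilon^2+z^2}$ and $F=1/(e^{\mathcal E}+1)$. The BCS expressions \cite{LP} for the normal fraction, the entropy and the gap are
\begin{align}
f_n&=\int\frac{\dd\epsilon}{4\cosh^2(\mathcal E/2)},\label{S:fn}\\
\Sigma&=\int\dd\epsilon\,\bigl[\ln(1+e^{-\mathcal E})+\mathcal EF\bigr],\\
\ln\frac Gz&=\ln\frac{\Delta_0}{\Delta}=\int\dd\epsilon\,\frac{F}{\mathcal E},
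\end{align}
with integrals over the real line. They apply outside a critical region around $T_c$, whose relative width vanishes with $T_c/\EF$. Differentiating, and substituting $\epsilon=z\sinh t$ in the last integral, we obtain
\begin{equation}\label{S:ode}
\Sigma'=-zf_n,\qquad G'/G=f_s/z .
\end{equation}
Thus $\Sigma$ strictly decreases from $\pi^2/3$ to $0$, and $G$ strictly increases from $1.764$ to $\infty$. By Eq.~\eqref{S:fn}, $f_s$ strictly increases from $0$ to $1$.

From $s=\theta\Sigma$ and $\Delta_0/\EF=\theta G$ we get
\begin{equation}\label{S:isen}
\frac G\Sigma=\frac{\Delta_0}{s\EF}\propto b,\qquad
\eta=\frac{2s}{\Sigma f_s}=\frac{2\Delta_0}{\EF\,Gf_s}.
\end{equation}
This proves Eq.~\eqref{eq:solution}. Since $G/\Sigma$ is strictly increasing, $z_i$ is unique and $z_i<z_o$.

\textit{Proof of (i).} The last form of $\eta$ gives
\begin{equation}\label{S:ratio}
\frac{\eta_i}{\eta_o}=\lambda\,\frac{G(z_o)f_s(z_o)}{G(z_i)f_s(z_i)}>\lambda ,
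\end{equation}
because $Gf_s$ is strictly increasing. Expanding the integrands in powers of $e^{-\mathcal E}$ yields series of Bessel functions,
\begin{equation}\label{S:bessel}
\begin{split}
f_n&=2z\sum_{j\ge1}(-1)^{j+1}jK_1(jz),\\
f_s'&=2z\sum_{j\ge1}(-1)^{j+1}j^2K_0(jz),\\
\Sigma&=2z^2\sum_{j\ge1}(-1)^{j+1}K_2(jz),\\
\ln(G/z)&=2\sum_{j\ge1}(-1)^{j+1}K_0(jz).
\end{split}
\end{equation}
For large $z$ they give $\ln(G/\Sigma)=z-\frac12\ln(2\pi z)+O(1/z)$, and $Gf_s=z$ up to exponentially small terms. Hence $z_i=z_o-\ln(1/\lambda)+O(1/z_o)$. Inserting this in Eq.~\eqref{S:ratio} gives Eq.~\eqref{eq:limit}. The limit $z_o\to\infty$ is taken after $x\to\infty$. In the opposite order one reaches the phonon regime.

\textit{Proof of (ii).} By Eq.~\eqref{S:isen}, $z$ increases with $b$, and $\alpha=\dd\ln\eta/\dd\ln b$ has the sign of $-(\Sigma f_s)'$. Put $p=z^2$. By the product formula for $\cosh$, the integrand of Eq.~\eqref{S:fn} is
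\begin{equation}
\frac14\prod_{j\ge0}\Bigl[1+\frac{\epsilon^2+p}{(2j+1)^2\pi^2}\Bigr]^{-2}.
\end{equation}
Its logarithm is convex and strictly decreasing in $p$. By H\"older's inequality, an integral of log-convex functions is log-convex. Therefore $h=-\dd\ln f_n/\dd p$ is positive and nonincreasing. Using $\dd\Sigma/\dd p=-f_n/2$ and $\dd f_s/\dd p=hf_n$, we find
\begin{equation}
\frac{\dd(\Sigma f_s)}{\dd p}=\frac{f_nf_s}{2}\Bigl[\frac{2h\Sigma}{f_s}-1\Bigr].
\end{equation}
The ratio $2h\Sigma/f_s$ is strictly decreasing. It diverges as $p\to0$, where $f_s\to0$, and vanishes as $p\to\infty$, where $\Sigma\to0$. The bracket thus has exactly one zero, at $z=z^*$, with $\alpha>0$ for $z>z^*$ and $\alpha<0$ for $z<z^*$.

To locate it, note that $\alpha$ has the sign of $z^2f_n/\Sigma-zf_s'/f_s$. By Eq.~\eqref{S:bessel}, this quantity equals $-0.058$ at $z=2.1$ and $0.081$ at $z=2.2$. Interpolation gives $z^*\approx2.14$, where $G\approx2.56$ and $\Sigma f_s\approx1.009$. Hence $T^*/T_c=1.764/G\approx0.69$ and $\eta\approx1.98\,s$.

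To obtain Eq.~\eqref{eq:alpha}, we add the phonon entropy \eqref{S:phonon} with $mc^2=\EF$,
\begin{equation}
s=\theta\,\Sigma(z)+\tfrac32\zeta(3)\,\theta^2 .
\end{equation}
For $\theta\ll1$ the second term matters only if $z\gg1$, where the thermal phonons do have a linear spectrum. Their contribution to $f_n$ is $O(\theta^3)$ and can be dropped. With Eq.~\eqref{S:ode}, the condition $\dd s=0$ gives $\dd\ln\theta=W\,\dd z/z$. Then
\begin{equation}\label{S:diff}
\dd\ln b=(W+f_s)\frac{\dd z}{z},\quad
\dd\ln\eta=\Bigl(W-\frac{zf_s'}{f_s}\Bigr)\frac{\dd z}{z},
\end{equation}
and $\alpha$ is the ratio of the two.

\subsection{Trap-averaged exponent}

\textit{Proof of (iii).} We integrate the modulus of the correlation function of the pair field over the cloud,
\begin{equation}
\bar g_1(r)\propto\int\dd^2X\,\Delta(X)^2\,[r/\xi(X)]^{-\eta(X)} .
\end{equation}
If the whole cloud is at rest, this is the Fourier transform of the pair momentum distribution. A residual flow adds a phase, which leaves $\bar g_1$ unchanged but blurs that distribution. For $x\to\infty$ at fixed $r/\xi\gg1$ we have $\eta\ln(r/\xi)\to0$. The slope $\bar\eta=-\dd\ln\bar g_1/\dd\ln r$ is then the average of $\eta$ with weight $\Delta^2$.

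Let the cloud start in equilibrium at $b=1$, with $T/\EF=\theta_0$ at its center. We label the fluid elements by $y=[n_0(X)/n_0(0)]^{1/2}\in(0,1]$. For a parabolic profile the area element is proportional to $y\,\dd y$. The gap is $\Delta=\Delta_0z/G$, with $\Delta_0\propto y$. Hence
\begin{equation}\label{S:avg}
\bar\eta(b)=\frac{\int\dd y\,y^3\,(z/G)^2\,2\theta/f_s}{\int\dd y\,y^3\,(z/G)^2},
\end{equation}
where both integrands vanish in the normal shell.

Initially $\theta=\theta_0/y^2$. By Eq.~\eqref{S:diff}, $\dd\ln\theta/\dd\ln b=W/(W+f_s)$ lies between $0$ and $1$, and it is zero in the normal phase. Therefore $\theta\le\max(1,b)\,\theta_0/y^2$. Moreover $z/G\le1$. The function $z^2/(G^2f_s)$ is bounded, since it tends to $1$ at large $z$ and $f_s\propto z^2$ at small $z$.

Now let the central value of $T/T_c$ tend to zero. For each $y$, the proof of (i) gives $z/G\to1$, $f_s\to1$ and $\theta/\theta_0\to b/y^2$. Dominated convergence yields
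\begin{equation}
\frac{\bar\eta(b)}{\theta_0}\to\frac{2b\int_0^1y\,\dd y}{\int_0^1y^3\,\dd y}=4b .
\end{equation}
The averaged exponent is twice the central one, and $\bar\eta_i/\bar\eta_o\to\lambda$.

\subsection{Finite rate of pair breaking}

We apply the relaxation argument of Mandelstam and Leontovich \cite{LL}. Let $\delta=\Delta_0/\EF\propto b$. For $z\gg1$ the quasiparticles form a classical gas, and $\eta=2\theta$ up to exponentially small terms. In units of $\EF$ their energy is $\delta+\kappa^2/2\delta$, where $\kappa=k^2/\kF^2-1$ is unchanged by a uniform compression.

With $\nu$ quasiparticles per atom, equipartition gives the energy $\nu(\delta+\theta/2)$. Collisions conserve it, and a change of $\delta$ does the work $\nu(1-\theta/2\delta)\,\dd\delta$. Denoting small relative changes by hats, the energy balance is
\begin{equation}
(2z+1)\hat\nu+\hat\theta+\hat b=0 .
\end{equation}
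The equilibrium number is $\nu_\text{eq}=\sqrt{2\pi\delta\theta}\,e^{-\delta/\theta}$. For a time dependence $e^{-i\omega_Bt}$, the rate equation $\dot\nu=-(\nu-\nu_\text{eq})/\tau$ becomes
\begin{equation}
(1-i\omega_B\tau)\,\hat\nu=z(\hat\theta-\hat b)+\tfrac12(\hat\theta+\hat b).
\end{equation}
Eliminating $\hat\nu$, we obtain
\begin{equation}
z(2z+1)(\hat\theta-\hat b)+\bigl(z+\tfrac32-i\omega_B\tau\bigr)(\hat\theta+\hat b)=0 .
\end{equation}
For $z\to\infty$ at fixed $\omega_B\tau/z^2$, the ratio $\alpha=\hat\theta/\hat b$ reduces to Eq.~\eqref{eq:rate}.

\end{document}
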